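\documentclass[a4paper, reqno]{amsart}

\usepackage{amsfonts, amsmath, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\avg}{\mathcal{A}_{\delta}^{\gamma}}
\newcommand{\maxfn}{\mathcal{N}_{\delta}^{\gamma}}
\newcommand{\inn}[2]{\langle #1, #2 \rangle}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\title[The Nikodym maximal estimate for space curves]{An elementary proof of the $L^2$ Nikodym maximal estimate for space curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Govindan Sheri proved that the Nikodym maximal function over $\delta$-tubes in $\R^{d+1}$, with directions on a non-degenerate curve in $\R^d$, has $L^2$ norm $O((\log \delta^{-1})^{d/2})$. We give a short proof which uses only bisection of the parameter interval, Plancherel's theorem and one-variable calculus. It also lowers the exponent from $d/2$ to the optimal value $1/2$ in every dimension.
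\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

Let $d \geq 1$ and $I := [-1,1]$, and let $\gamma \colon I \to \R^d$ be a smooth curve which is \emph{non-degenerate}: the vectors $\gamma^{(1)}(s), \dots, \gamma^{(d)}(s)$ are linearly independent for each $s \in I$. To $s \in I$ and $\delta > 0$ we attach the tube
\[
T_{\delta}(s) := \{(y,t) \in \R^d \times I : |y - t\gamma(s)| \leq \delta\}.
\]
The tube averages and the Nikodym maximal function of $g \in L^1_{\mathrm{loc}}(\R^{d+1})$ are given, at $x \in \R^d$, by
\[
\avg g(x,s) := \frac{1}{|T_{\delta}(s)|} \int_{T_{\delta}(s)} g(x-y,t) \ud y \ud t, \qquad \maxfn g(x) := \sup_{s \in I} |\avg g(x,s)|.
\]
We prove the following bound.

\begin{theorem}\label{thm: main}
For every non-degenerate curve $\gamma \colon I \to \R^d$ there is a constant $C_{d,\gamma}$ such that
\[
\norm{\maxfn}_{L^2(\R^{d+1}) \to L^2(\R^d)} \leq C_{d,\gamma} \big(\log (2/\delta)\big)^{1/2} \qquad \text{for all } 0 < \delta < 1.
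\]
\end{theorem}

This contains the main theorem of Govindan Sheri \cite[Theorem~1.1]{GS}, where the bound is $O((\log \delta^{-1})^{d/2})$.\footnote{That bound has to be read with $\delta$ bounded away from $1$, or with $2/\delta$ in place of $\delta^{-1}$. Indeed, testing on the indicator of a large ball shows that the norm does not tend to $0$ as $\delta \to 1$.} Since $\maxfn$ is a contraction on $L^{\infty}$, interpolation gives the $L^p$ bound $O((\log (2/\delta))^{1/p})$ for $p \geq 2$, as conjectured in \cite[\S5.2]{GS}. The exponent $1/2$ cannot be lowered (see \S\ref{sec: sharpness}), and to our knowledge it is new for $d \geq 2$.

For $d = 1$ the theorem is a form of C\'ordoba's planar estimate \cite{Cordoba77}. Bounds for $d = 2$ go back to Mockenhaupt--Seeger--Sogge \cite[Lemma~1.4]{MSS}, and for $d = 3$ to Beltran--Guo--Hickman--Seeger \cite[Proposition~5.5]{BGHS}. The proof for general $d$ in \cite{GS} passes to a Fourier integral operator by Sobolev embedding. It then runs an induction on the degeneracy of the symbol, modelled on Ko--Lee--Oh \cite{KLO}, with several decompositions and an anisotropic rescaling at each step.

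Our proof has two steps. First, we reach each direction by repeated bisection of $I$, moving from centre to centre, and apply Plancherel's theorem to the increments. This leaves an inequality for the functions $s \mapsto F(\inn{\gamma(s)}{\xi})$ of one variable. Secondly, we prove that inequality from two properties of $\inn{\gamma(s)}{\xi}$: it has boundedly many critical points, and its variations over the two halves of an interval are comparable. No frequency decomposition, oscillatory integral estimate or induction is needed. If one wants only the exponent $d/2$ for $d \geq 2$, then the first property suffices and the second step takes a few lines (see \S\ref{sec: further}).

Several of the ideas have earlier sources. Bisection is the Rademacher--Menshov device. C\'ordoba \cite{Cordoba82} combined it with Plancherel's theorem and a count of hyperplane crossings to treat directions on a curve, and his argument is the closest to ours. Related work includes \cite{CDR, Barrionuevo, DPP}; see \cite[\S1]{DPP26} for a critical account. Those papers concern operators from $\R^m$ to itself, whereas $\maxfn$ is evaluated on a single hyperplane of $\R^{d+1}$. The plan of paying $(\log \delta^{-1})^{1/2}$ to replace the supremum by half a derivative in $s$ comes from \cite{GS}, and Proposition~\ref{prop: chaining} is a discrete version of it. Finally, Proposition~\ref{prop: main} was suggested by the invariance of $\dot{H}^{1/2}$ under quasisymmetric changes of variable \cite{BA, NS}. No result from these works is used in the proofs.

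\subsection*{Outline of the paper}
\begin{itemize}
\item In \S\ref{sec: reductions} we deduce Theorem~\ref{thm: main} from a one-variable inequality, Proposition~\ref{prop: main}.
\item In \S\ref{sec: proof} we prove that inequality.
\item In \S\ref{sec: sharpness} we give a matching lower bound.
\item In \S\ref{sec: further} we record the shortcut for $d \geq 2$, which applies to more general curves.
\end{itemize}

\section{Notational conventions}\label{sec: notation}

We write $A \lesssim B$ or $A = O(B)$ if $|A| \leq CB$ with $C$ depending only on $d$ and $\gamma$, and $A \sim B$ if $A \lesssim B \lesssim A$. The Fourier transform in $x \in \R^d$, with kernel $e^{-i\inn{x}{\xi}}$, is denoted by $\mathcal{F}_x$. For $\xi \in \R^d$ and $F \in C^1(\R)$, put
\[
\phi_{\xi}(s) := \inn{\gamma(s)}{\xi} \qquad \text{and} \qquad \norm{F}_{H^1}^2 := \int_{\R} \big(|F|^2 + |F'|^2\big).
\]

For $k \geq 0$, let $\D_k$ consist of the $2^k$ closed intervals obtained by bisecting $I$ a total of $k$ times, and let $\D := \bigcup_{k} \D_k$. An interval $J$ has centre $c_J$ and closed halves $J^-$ and $J^+$. For a function $v \colon I \to \mathbb{C}$, set
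\[
Q_J(v) := |v(c_{J^-}) - v(c_J)|^2 + |v(c_{J^+}) - v(c_J)|^2.
\]

\section{Initial reductions and bisection}\label{sec: reductions}

Fix $g \in L^2(\R^{d+1})$ and $0 < \delta < 1$. Put $n := \lceil \log_2 \delta^{-1} \rceil$ and $L := 1 + \norm{\gamma'}_{\infty}$. Let $h(x,t)$ be the mean of $|g(\,\cdot\,,t)|$ over the ball $B(x, L\delta)$, so that $\norm{h}_2 \leq \norm{g}_2$, and define
\[
u_x(s) := \int_I h(x - t\gamma(s), t) \ud t = 2\mathcal{A}^{\gamma}_{L\delta}|g|(x,s).
\]
If $s \in J \in \D_n$, then $|s - c_J| \leq \delta$ and so $T_{\delta}(s) \subseteq T_{L\delta}(c_J)$. Hence
\begin{equation}\label{eq: discrete}
\maxfn g(x) \leq L^d \max_{J \in \D_n} u_x(c_J).
\end{equation}
For fixed $s$, the Fourier transform of $x \mapsto u_x(s)$ at almost every $\xi$ equals
\begin{equation}\label{eq: slice}
F_{\xi}(\phi_{\xi}(s)), \qquad \text{where} \quad F_{\xi}(\tau) := \int_I e^{-it\tau} \mathcal{F}_x h(\xi,t) \ud t.
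\end{equation}
The function $F_{\xi}$ is smooth for almost every $\xi$. As functions of $(\xi,\tau)$, the quantities $F_{\xi}(\tau)$ and $iF_{\xi}'(\tau)$ are the Fourier transforms of the restrictions of $h$ and $th$ to $\R^d \times I$. Plancherel's theorem therefore gives
\begin{equation}\label{eq: H1}
\int_{\R^d} \norm{F_{\xi}}_{H^1}^2 \ud \xi \leq 2(2\pi)^{d+1} \norm{g}_2^2.
\end{equation}

\begin{proposition}\label{prop: chaining}
With an implied constant depending only on $d$ and $L$,
\[
\norm{\maxfn g}_2^2 \lesssim n \norm{g}_2^2 + n \int_{\R^d} \sum_{k=0}^{n-1} \sum_{J \in \D_k} Q_J(F_{\xi} \circ \phi_{\xi}) \ud \xi.
\]
\end{proposition}

\begin{proof}
Each interval of $\D_n$ ends a chain $I = J_0 \supset J_1 \supset \dots \supset J_n$ with $J_k \in \D_k$, and
\[
u_x(c_{J_n}) = u_x(0) + \sum_{k=0}^{n-1} \big( u_x(c_{J_{k+1}}) - u_x(c_{J_k}) \big).
\]
By \eqref{eq: discrete} and the Cauchy--Schwarz inequality,
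\[
\maxfn g(x)^2 \leq L^{2d} (n+1) \Big( u_x(0)^2 + \sum_{k=0}^{n-1} \sum_{J \in \D_k} Q_J(u_x) \Big).
\]
Now integrate in $x$. The integral of $u_x(0)^2$ is at most $2\norm{h}_2^2$, again by Cauchy--Schwarz. To each of the remaining squares apply Plancherel's theorem and \eqref{eq: slice}.
\end{proof}

What is left is a statement about functions of one variable.

\begin{proposition}\label{prop: main}
For all $\xi \in \R^d \setminus \{0\}$ and $F \in C^1(\R)$,
\[
\sum_{J \in \D} Q_J(F \circ \phi_{\xi}) \lesssim \norm{F}_{H^1}^2.
\]
\end{proposition}

\begin{proof}[Proposition~\ref{prop: main} $\implies$ Theorem~\ref{thm: main}]
Insert this bound, with $F = F_{\xi}$, into Proposition~\ref{prop: chaining}. By \eqref{eq: H1} we get $\norm{\maxfn g}_2^2 \lesssim n \norm{g}_2^2$, and $n \leq \log_2(2/\delta)$.
\end{proof}

\section{The proof of Proposition~\ref{prop: main}}\label{sec: proof}

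For $\xi \neq 0$, write $\phi := \phi_{\xi}$ and let $\mu$ be the measure $|\phi'(s)| \ud s$ on $I$. Thus $\mu(J)$ is the variation of $\phi$ over $J$.

\subsection{Two consequences of non-degeneracy}
The next two lemmas are unaffected by scaling $\xi$, so in their proofs we take $|\xi| = 1$. Non-degeneracy and compactness then give
\begin{equation}\label{eq: nondeg}
\max_{1 \leq j \leq d} |\phi^{(j)}(s)| \gtrsim 1 \quad \text{and} \quad \max_{1 \leq j \leq d+1} |\phi^{(j)}(s)| \lesssim 1 \qquad \text{for all } s \in I.
\end{equation}

\begin{lemma}\label{lem: zeros}
There is an integer $M$, independent of $\xi$, such that $\phi'$ has fewer than $M$ zeros in $I$.
\end{lemma}

\begin{proof}
By \eqref{eq: nondeg} and the mean value theorem, $I$ can be cut into $O(1)$ intervals, on each of which one of $\phi^{(1)}, \dots, \phi^{(d)}$ never vanishes. By Rolle's theorem, $\phi'$ has at most $d-1$ zeros in each of them.
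\end{proof}

Thus $I$ splits into at most $M$ intervals on which $\phi$ is monotone. Changing variables on each, we obtain
\begin{equation}\label{eq: change}
\int_I G \circ \phi \ud \mu \leq M \int_{\R} G \qquad \text{for all continuous } G \geq 0.
\end{equation}

\begin{lemma}\label{lem: halves}
There is $0 < \theta < 1$, independent of $\xi$, such that
\[
\theta \mu(J) \leq \mu(J^{\pm}) \leq (1-\theta) \mu(J) \qquad \text{for all } J \in \D.
\]
\end{lemma}

\begin{proof}
We must show that $\mu(J^-) \sim \mu(J^+)$. Write $J = [a-r, a+r]$. Taylor's theorem gives, for $|y| \leq 1$,
\[
\phi'(a + ry) = P(y) + O(r^d), \qquad P(y) := \sum_{j=0}^{d-1} \frac{\phi^{(j+1)}(a)\, r^j}{j!}\, y^j.
\]
Let $A$ be the largest modulus of a coefficient of $P$. By \eqref{eq: nondeg} we have $A \gtrsim r^{d-1}$, so the error term is $O(rA)$. All norms on the polynomials of degree less than $d$ are equivalent, so $\int_0^1 |P(\pm y)| \ud y \sim A$. Hence $\mu(J^{\pm}) \sim rA$ whenever $r \leq r_0$, for some $r_0 > 0$ depending only on $d$ and $\gamma$.

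Only finitely many $J \in \D$ have $r > r_0$. For these, $\mu(J^{\pm})$ is a continuous function of the unit vector $\xi$, and is positive by Lemma~\ref{lem: zeros}. Thus $\mu(J^{\pm}) \sim 1$.
\end{proof}

\subsection{Summing the increments}\label{subsec: sum}
Call $J \in \D$ \emph{light} if $\mu(J) \leq 1$, and \emph{heavy} otherwise. On light intervals we estimate the increments by the derivative of $F$, and on heavy intervals by its values.

\begin{proof}[Proof of Proposition~\ref{prop: main}]
\textit{Light intervals.} The fundamental theorem of calculus and the Cauchy--Schwarz inequality give
\[
Q_J(F \circ \phi) \leq \Big( \int_J |F' \circ \phi| \ud \mu \Big)^2 \leq \mu(J) \int_J |F' \circ \phi|^2 \ud \mu.
\]
If $s \in I$ is not a dyadic rational, then the light intervals containing $s$ are nested. By Lemma~\ref{lem: halves}, their $\mu$-measures sum to at most $\sum_{j \geq 0} (1-\theta)^j = \theta^{-1}$. Using \eqref{eq: change}, we conclude that
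\[
\sum_{J \text{ light}} Q_J(F \circ \phi) \leq \theta^{-1} \int_I |F' \circ \phi|^2 \ud \mu \leq M \theta^{-1} \norm{F}_{H^1}^2.
\]

\noindent \textit{Heavy intervals.} Every heavy interval belongs, together with its halves, to the family $\mathcal{H} := \{J \in \D : \mu(J) > \theta\}$. Each centre occurs in at most three increments, so
\begin{equation}\label{eq: heavy}
\sum_{J \text{ heavy}} Q_J(F \circ \phi) \leq 6 \sum_{J \in \mathcal{H}} |F(\phi(c_J))|^2.
\end{equation}
Let $J, K \in \mathcal{H}$ be distinct, with $|J| \leq |K|$. Either their interiors are disjoint or $J$ lies in a half of $K$, so $c_K$ is not interior to $J$. The segment joining $c_J$ to $c_K$ therefore contains a half of $J$, and has $\mu$-measure greater than $\theta^2$. If $c_J$ and $c_K$ lie in the same interval of monotonicity of $\phi$, this says that $|\phi(c_J) - \phi(c_K)| > \theta^2$. Consequently, no point of $\R$ lies in more than $M$ of the intervals
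\[
E_J := [\phi(c_J), \phi(c_J) + \theta^2], \qquad J \in \mathcal{H}.
\]
For every $\tau \in E_J$ we have $|F(\phi(c_J))| \leq |F(\tau)| + \int_{E_J} |F'|$. Squaring and averaging over $\tau \in E_J$ gives
\[
|F(\phi(c_J))|^2 \leq 2\theta^{-2} \int_{E_J} \big( |F|^2 + |F'|^2 \big).
\]
Hence \eqref{eq: heavy} is at most $12 M \theta^{-2} \norm{F}_{H^1}^2$. This proves the proposition, and with it Theorem~\ref{thm: main}.
\end{proof}

\section{Sharpness of Theorem~\ref{thm: main}}\label{sec: sharpness}

We adapt the standard planar example, in which all the tubes pass through one point. For $0 < \delta \leq 1/2$, let
\[
g(y,t) := \begin{cases} (1-t)^{-1} & \text{if } 0 \leq t \leq 1 - \delta \text{ and } \operatorname{dist}\big(y, (1-t)\gamma(I)\big) \leq 2\delta, \\ 0 & \text{otherwise.} \end{cases}
\]
When $1 - t \geq \delta$, the curve $(1-t)\gamma(I)$ is covered by $O((1-t)/\delta)$ balls of radius $\delta$. The support of $g(\,\cdot\,,t)$ thus has measure $O((1-t)\delta^{d-1})$, and so $\norm{g}_2^2 \lesssim \delta^{d-1} \log \delta^{-1}$.

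Suppose that $|x - \gamma(s)| \leq \delta$ for some $s \in I$. Then $|x - y - (1-t)\gamma(s)| \leq 2\delta$ for all $(y,t) \in T_{\delta}(s)$, whence
\[
\maxfn g(x) \geq \frac{1}{2} \int_0^{1-\delta} \frac{\mathrm{d}t}{1-t} = \frac{1}{2} \log \delta^{-1}.
\]
The set of such $x$ has measure $\gtrsim \delta^{d-1}$, because $\gamma$ is continuous and non-constant. Together with Theorem~\ref{thm: main}, this shows that
\[
\norm{\maxfn}_{L^2(\R^{d+1}) \to L^2(\R^d)} \sim (\log \delta^{-1})^{1/2} \qquad \text{for } 0 < \delta \leq 1/2.
\]

\section{Further extensions}\label{sec: further}

If a full logarithm is acceptable, then Lemma~\ref{lem: halves} and \S\ref{subsec: sum} can be omitted. The result is an analogue for $\maxfn$ of the single-scale bounds in \cite{Cordoba82, CDR, DPP}.

\begin{theorem}\label{thm: monotone}
Let $\gamma \colon I \to \R^d$ be any $C^1$ curve. Suppose that for almost every $\xi$ the interval $I$ splits into at most $M$ intervals on which $\phi_{\xi}$ is monotone. Then
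\[
\norm{\maxfn}_{L^2(\R^{d+1}) \to L^2(\R^d)} \leq C M^{1/2} \log(2/\delta) \qquad \text{for all } 0 < \delta < 1,
\]
where $C$ depends only on $d$ and $\norm{\gamma'}_{\infty}$.
\end{theorem}

\begin{proof}
We use an inequality familiar from estimates for the $2$-variation (compare \cite{JSW}):
\[
|v(b) - v(a)|^2 \leq 4 \int_a^b |v v'| \qquad \text{for } v \in C^1([a,b]).
\]
For real $v$ it holds because the integral of $|y|$ over an interval of length $\ell$ is at least $\ell^2/4$. For complex $v$, rotate so that $v(b) - v(a)$ is real and take real parts. It follows that $Q_J(v) \leq 4\int_J |vv'|$. By \eqref{eq: change}, for every $k$ and almost every $\xi$,
\[
\sum_{J \in \D_k} Q_J(F_{\xi} \circ \phi_{\xi}) \leq 4M \int_{\R} |F_{\xi} F_{\xi}'| \leq 2M \norm{F_{\xi}}_{H^1}^2.
\]
Neither Proposition~\ref{prop: chaining} nor \eqref{eq: H1} used non-degeneracy, and together they now give $\norm{\maxfn g}_2 \leq C M^{1/2} n \norm{g}_2$.
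\end{proof}

Non-degenerate curves satisfy this hypothesis by Lemma~\ref{lem: zeros}. For $d \geq 2$, therefore, Proposition~\ref{prop: chaining}, Lemma~\ref{lem: zeros} and the preceding paragraph already form a complete proof of \cite[Theorem~1.1]{GS}.

\end{document}
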